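\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\def\RR{\mathbb R}\def\EE{\mathbb E}\def\PP{\mathbb P}
\def\cV{\mathcal V}\def\cK{\mathcal K}\def\cE{\mathcal E}\def\cR{\mathcal R}
\def\cW{\mathcal W}\def\cA{\mathcal A}\def\cS{\mathcal S}\def\cN{\mathcal N}
\def\cT{\mathcal T}\def\fX{\mathfrak X}
\def\by{\mathbf y}\def\br{\mathbf r}\def\1{\mathbf 1}
\def\sb{\mathsf b}\def\sk{\mathsf k}\def\sM{\mathsf M}\def\sd{\mathsf d}
\def\ep{\varepsilon}\def\la{\lambda}\def\ga{\gamma}\def\si{\sigma}
\def\re{\operatorname{Re}}\def\im{\operatorname{Im}}

\begin{document}
\title[Exact moment asymptotics without positivity]{Exact asymptotics of all
moments for stochastic heat, wave and fractional diffusion equations, without
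positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact logarithmic asymptotics of the moments of every real order
$p\ge1$ for the Skorohod equation
$\partial_t^\beta u+(-\Delta)^{\alpha/2}u=u\dot W$ with a fractional space-time
Gaussian noise, jointly in $p$ and in time. The dimension is arbitrary and the
Green's function may change sign. For the wave equation the result holds on the
whole solvability range. The constant is given by a variational problem over
complex potentials. When $\beta\le1$, real potentials suffice and the dependence
on $p$ is a power of $p-1$. When $\beta>1$ this law fails near $p=1$, and even
$\EE|u(t,x)|$ grows super-exponentially, although $\EE u(t,x)=1$.
\end{abstract}
\maketitle

\section{Introduction}
Let $0<\alpha\le2$, $1/2<\beta\le2$, $d\ge1$ and $A=(-\Delta)^{\alpha/2}$. We
study the equation
\begin{equation}\label{spde}
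\partial_t^\beta u(t,x)+Au(t,x)=u(t,x)\dot W(t,x),\qquad t>0,\ x\in\RR^d,
\end{equation}
with $u(0,\cdot)=1$, and $\partial_tu(0,\cdot)=0$ if $\beta>1$. Here
$\partial_t^\beta$ is the Caputo derivative and the product is in the Skorohod
sense. The Gaussian noise has covariance $|t-s|^{-\ga}\Lambda(x-y)$, with
$\Lambda$ homogeneous of degree $-\la$. This family contains the stochastic heat
equation (SHE), its fractional version ($\alpha$-SHE), the stochastic wave
equation (SWE) and the stochastic fractional diffusions (SFD).

The intermittency of $u$ is measured by the growth of
$\|u(t,x)\|_p=(\EE|u(t,x)|^p)^{1/p}$ in $t$ and $p$. To our knowledge, the state
of this problem is as follows.
\begin{enumerate}
\item[(i)] Hu and Wang \cite{HW} obtained upper and lower bounds of the same
order for $\log\|u(t,x)\|_p$, $p\ge2$. Chen, Guo and Song \cite{CGS} did so for
space-time white noise. These lower bounds need a nonnegative Green's function,
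which excludes the SWE in dimension $d\ge4$ and many SFDs. The upper bound of
\cite{HW} for the SWE is stated for $\la<2$, while for $d\le3$ the equation is
solvable exactly when $\la<3-\ga$ \cite{CDST}.
\item[(ii)] For $\beta=1$ and $p\ge2$, the exact constant is known from the
Feynman--Kac formula and hypercontractivity \cite{Ch17,Le,CHSS}. For
time-independent noise, exact constants for $p\ge2$ were found in
\cite{BCC,CE,WXZ}.
\item[(iii)] The closest work is that of Balan, Chen and Wang \cite{BCW}. They
found the exact constant for the SWE with time-dependent noise when $d=1$,
$\la<1$ and $p\ge2$. The second moment of the Stratonovich wave equation is
treated in \cite{Ch26}.
\end{enumerate}

Our objective is to find the exact constant for \eqref{spde} in every dimension
and for every $p\ge1$, with no assumption on the sign of the Green's function.
Theorem \ref{main} does this. Theorem \ref{const} shows that for $\beta>1$ the
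answer is not always the one suggested by (ii) and (iii).

Our approach starts from known ideas. The lower bound tests $u$ against a Wick
exponential, as in \cite{BCC,BCW}, and uses stationarity as in \cite{WXZ}. For the
upper bound, \cite{BCW} write the second moment as an average over complex
Gaussian potentials. They then apply Gaussian isoperimetry and the growth rate of
a wave in a slowly varying potential. We follow this outline, but positivity,
finite propagation speed and the reduction to $p=2$ are not available to us. We
use instead a dimension-free inequality valid for all $p>1$ (Lemma \ref{gauss}),
a resolvent bound that is uniform over complex potentials (Lemma \ref{res}), an
expansion in the long jumps of the Green's function, and a finite difference
argument that rules out cancellations (Section \ref{s.lower}).

Section \ref{s.noise} describes the noise and the solution, and Section
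\ref{s.main} states the results. Section \ref{s.det} treats deterministic
potentials. The upper and lower bounds are proved in Sections \ref{s.upper} and
\ref{s.lower}. Section \ref{s.ex} verifies the properties of the Green's
functions and studies the constant.

We write $e_\xi(x)=e^{ix\cdot\xi}$, and $h(D)$ for the Fourier multiplier with
symbol $h$. The projection on the frequencies $|\xi|\ge N$ is $P_N$, and
$Q_N=1-P_N$. For a function $V$ of $(s,x)$ we put $V_T(s,x)=V(s/T,x)$. Constants
$C$ may change from line to line.

\section{The noise and the solution}\label{s.noise}
\subsection{Covariance}
Unless stated otherwise, $0<\ga<1$. We assume one of the following.
\begin{enumerate}
\item[\textbf{(H1)}] $\Lambda(x)=|x|^{-\la}$ with $0<\la<d$.
\item[\textbf{(H2)}] $\Lambda(x)=\prod_j|x_j|^{-\la_j}$ with $0<\la_j<1$, and
$\la=\sum_j\la_j$.
\item[\textbf{(H3)}] $\Lambda=\delta_0$, and $\la=d$.
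\end{enumerate}
Write $|t|^{-\ga}=\int e^{it\tau}\nu(d\tau)$ and $\Lambda=\int e_\xi\,\mu(d\xi)$.
Then $\nu(d\tau)=c|\tau|^{\ga-1}d\tau$, and the density $\rho$ of $\mu$ is a
multiple of $|\xi|^{\la-d}$, $\prod_j|\xi_j|^{\la_j-1}$ or $1$. In all three
cases, for every $r>0$,
\begin{equation}\label{ball}
\sup_\eta\mu(B_r(\eta))\le Cr^\la,\qquad
\lim_{N\to\infty}\sup_\eta\mu\big(B_r(\eta)\cap\{\rho>N\}\big)=0 .
\end{equation}

Let $\cV$ be the space of $V=\int e_\xi\,\varphi(\xi)\mu(d\xi)$ with complex
$\varphi\in L^2(\mu)$, normed by $\|V\|_\cV=\|\varphi\|_{L^2(\mu)}$. Define $\cK$
in the same way on $\RR^{1+d}$, using $\nu\otimes\mu$. Thus
$\cK=\dot H^{(1-\ga)/2}(\RR;\cV)$ is the complexified Cameron--Martin space of the
noise. We recall that
\begin{equation}\label{embed}
\int_0^1\|V(s)\|_\cV^2\,ds\le C_\ga\|V\|_\cK^2,\qquad
\|\1_I\otimes U\|_\cK^2=c\,|I|^\ga\|U\|_\cV^2
\end{equation}
for intervals $I$. The functions $\1_I\otimes U$, with $U\in C_c^\infty(\RR^d)$
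and $I$ having rational endpoints, span a dense subspace of $\cK$.

\subsection{Chaos expansion}
The Green's function and its Laplace transform are given by
\[
\hat G_t(\xi)=t^{\beta-1}E_{\beta,\beta}(-t^\beta|\xi|^\alpha),\qquad
g(z,\xi)=\int_0^\infty e^{-zt}\hat G_t(\xi)\,dt=\frac1{z^\beta+|\xi|^\alpha},
\]
where $\re z>0$ and $E_{\beta,\beta}$ is the Mittag-Leffler function. We also
write $G$ for space-time convolution with $G_t$. The solution of \eqref{spde} is
the chaos series $u(t,x)=1+\sum_{n\ge1}I_n(f_n)$. The spatial Fourier transform
of $f_n$ is, with $s_{n+1}=t$,
\begin{equation}\label{chaos}
e^{-ix\cdot(\xi_1+\dots+\xi_n)}\prod_{j=1}^n
\hat G_{s_{j+1}-s_j}(\xi_1+\dots+\xi_j)\,\1_{\{0<s_1<\dots<s_n<t\}} .
\end{equation}
This is the usual mild Skorohod solution. See \cite{BS} for the case where $G_t$
is only a distribution. Put
\[
m=\beta\Big(1-\frac\la{2\alpha}\Big),\qquad\kappa=\frac1{2m-1}.
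\]
In the notation of \cite{HW}, $\kappa=1/(\hbar+1)$. We use two standard facts.

\emph{Scaling.} For any $S>0$, $u(t,x)$ has the law of the value at $(S,0)$ of
the solution whose noise covariance is multiplied by $(t/S)^{2m-\ga}$.

\emph{Comparison.} If the covariance is increased as a quadratic form, then the
$L^p$ norm, $p\ge1$, of a chaos series with fixed kernels does not decrease.
Indeed, the larger noise is the smaller one plus an independent noise, and the
first series is a conditional expectation of the second.

\section{The Green's function and the main results}\label{s.main}
\subsection{Properties of the Green's function}
We work in one of the following ranges. In each of them $m>1/2$.
\begin{enumerate}
\item[\textbf{(R1)}] $\beta<2$ and $\la<\alpha(2-1/\beta)$.
\item[\textbf{(R2)}] $\beta=2$ and $\la<\alpha$.
\item[\textbf{(R3)}] $\alpha=\beta=2$ and $2\le\la<3-\ga$.
\end{enumerate}
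Let $g_N(z,\xi)=g(z,\xi)\1_{\{|\xi|\ge N\}}$. Put $(\nu_*,j_*)=(d\tau,0)$ under
(R1) and (R2), and $(\nu_*,j_*)=(\nu,1)$ under (R3). Define
\begin{align*}
a_N(\si)^2&=\sup_{\re z\ge\si}\ \sup_\eta\int|g_N(z,\xi+\eta)|^2\mu(d\xi),\\
a^*_N(\si)^2&=\sup_{\re z\ge\si}\ \sup_\eta\ (\re z)^{j_*}
\iint|g_N(z+i\tau,\xi+\eta)|^2\nu_*(d\tau)\mu(d\xi).
\end{align*}
Fix $\chi\in C_c^\infty(\RR^d)$ with $\sum_{y\in\mathbb Z^d}\chi(\cdot-y)=1$. Let
$\sM_y(z,\xi)g(z,\xi)$ be the Laplace--Fourier transform of $\chi(x-y)G_t(x)$, so
that $\sum_y\sM_y=1$. The following is proved in Section \ref{s.ex}.

\begin{prop}\label{green}
Let $\delta,\si>0$.
\begin{enumerate}
\item[\textbf{(G1)}] $|\hat G_t|\le Ct^{\beta-1}$ and $|g|\le C(\re z)^{-\beta}$.
For $\re z\ge\delta$, $|g|\le C_\delta(|z|^{\beta/2}+|\xi|^{\alpha/2})^{-1}$.
\item[\textbf{(G2)}] $a_0(\si)=C_0\si^{-m}$ with $C_0<\infty$, and
$a_N(\si)\to0$ as $N\to\infty$.
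\item[\textbf{(G3)}] $a_0^*(\si)$ is a finite multiple of a negative power of
$\si$, and $a^*_N(\si)\to0$ as $N\to\infty$.
\item[\textbf{(G4)}] The numbers $c_y=\sup_{\re z\ge\delta,\,\xi}|\sM_y(z,\xi)|$
are summable over $y\in\mathbb Z^d$.
\end{enumerate}
\end{prop}

By the Cauchy--Schwarz inequality and Plancherel's identity,
\begin{equation}\label{col}
\|h(D)V\|_{L^2\to L^2}\le\|V\|_\cV\,
\sup_\eta\Big(\int|h(\xi+\eta)|^2\mu(d\xi)\Big)^{1/2}.
\end{equation}
So the Birman--Schwinger operator $B_V(z)=g(z,D)V$ has norm at most
$C_0\|V\|_\cV(\re z)^{-m}$, and $V-A$ is closed on $H^\alpha(\RR^d)$. Moreover,
$z^\beta$ is in the spectrum of $V-A$ if and only if $1-B_V(z)$ is not
invertible. The \emph{growth rate} of $V\in\cV$ is
\[
\omega(V)=\sup\big(\{0\}\cup\{\re z:\ \re z>0,\
z^\beta\in\operatorname{spec}(V-A)\}\big).
\]
For real $V$ it equals $e(V)^{1/\beta}$, where
$e(V)=\sup_{\|\phi\|_{L^2}=1}\big(\int V|\phi|^2-\|A^{1/2}\phi\|_{L^2}^2\big)$.

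\subsection{Main results}
For $V\in\cK$ let $J(V)=\int_0^1\omega(V(s))\,ds$. For $1\le p\le\infty$ define
\begin{equation}\label{Ep}
\cE_p=\sup_{f,h\in\cK\ \mathrm{real}}
\Big\{J\Big(\sqrt{1-1/p}\,f+i\sqrt{1/p}\,h\Big)
-\tfrac12\|f\|_\cK^2-\tfrac12\|h\|_\cK^2\Big\}.
\end{equation}

\begin{thm}\label{main}
Assume one of (H1)--(H3) and one of (R1)--(R3). Then the chaos series converges
and $u(t,x)$ has finite moments of all orders. With
$T_{p,t}=p^\kappa t^{1+(1-\ga)\kappa}$,
\[
\lim_{T_{p,t}\to\infty}\Big(\frac{\log\|u(t,x)\|_p}{T_{p,t}}-\cE_p\Big)=0,
\]
jointly in the real parameters $p\ge1$ and $t>0$. In particular,
\begin{align*}
\lim_{t\to\infty}t^{-1-(1-\ga)\kappa}\log\EE|u(t,x)|^p&=p^{1+\kappa}\cE_p
&&\text{for every }p\ge1,\\
\lim_{p\to\infty}p^{-1-\kappa}\log\EE|u(t,x)|^p&=t^{1+(1-\ga)\kappa}\cE_\infty
&&\text{for every }t>0 .
\end{align*}
\end{thm}

\begin{thm}\label{const}
The map $p\mapsto\cE_p$ is finite and continuous on $[1,\infty]$. We have
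$\cE_\infty>0$ and
\begin{equation}\label{real}
\cE_p\ge(1-1/p)^\kappa\cE_\infty .
\end{equation}
\begin{enumerate}
\item[(i)] If $\beta\le1$, equality holds in \eqref{real} for all $p\ge1$.
\item[(ii)] If $\beta>1$, then $\cE_1>0$. There is $p_c\in(1,\infty]$ such that
equality holds in \eqref{real} exactly when $p\ge p_c$. If $G_t\ge0$ for all $t$,
then $p_c\le2$.
\end{enumerate}
\end{thm}

When equality holds in \eqref{real}, the long-time limit is
$p(p-1)^\kappa\cE_\infty$. So part (i) extends the parabolic formula of
\cite{Ch17,Le,CHSS} to $1<p<2$, and part (ii) contains the asymptotic formula of
\cite{BCW}. Since $\EE u=1$, part (ii) also shows that for $\beta>1$ the positive
and negative parts of $u$ both have super-exponentially large means. Table
\ref{tab} lists the cases.

\begin{table}[ht]
\caption{Ranges and exponents, in every dimension}\label{tab}
\renewcommand\arraystretch{1.5}
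\begin{tabular}{lccl}
\toprule
SPDE & Range & $\kappa$ & Equality in \eqref{real}\\
\midrule
SHE & $\la<2$ & $\frac2{2-\la}$ & all $p\ge1$\\
$\alpha$-SHE & $\la<\alpha$ & $\frac\alpha{\alpha-\la}$ & all $p\ge1$\\
SWE & $\la<3-\ga$ & $\frac1{3-\la}$ & $p\ge p_c$, with $p_c\le2$ if $d\le3$\\
SFD & $\la<\alpha(2-\frac1\beta)$ & $\frac\alpha{2\alpha\beta-\alpha-\beta\la}$
& all $p\ge1$ if $\beta\le1$, else $p\ge p_c$\\
\bottomrule
\end{tabular}
\end{table}

For noise that is white in time we obtain the order of growth, again without
positivity.

\begin{thm}\label{white}
Replace $|t-s|^{-\ga}$ by $\delta_0(t-s)$, and assume (R1) or (R2). There are
$c,C>0$ such that $c\,p^\kappa t\le\log\|u(t,x)\|_p\le Cp^\kappa t$ whenever
$p\ge2$ and $p^\kappa t$ is large enough.
\end{thm}

\begin{rmk}
The ranges in Table \ref{tab} cannot be enlarged; see Remark \ref{sharp}. Several
questions remain open. We do not determine $p_c$, nor whether $p_c\le2$ when $G$
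changes sign. We do not find the constant in Theorem \ref{white}. For $\beta=2$
and $\alpha<2$ we only treat $\la<\alpha$. Finally, we use exact scaling and
constant initial data, so the variable coefficient operators allowed in \cite{HW}
are not covered.
\end{rmk}

\section{Deterministic potentials}\label{s.det}
For $0<\delta<1$ put $\si_\delta(V)=\omega(V)+\delta(1+\|V\|_\cV^2)$.

\begin{lem}\label{res}
The operators $B_V(z)$ are compact. There is $C_\delta$ such that, for all
$V,V'\in\cV$,
\begin{gather}
\|(1-B_V(z))^{-1}\|\le C_\delta\qquad\text{if }\re z\ge\si_\delta(V),\label{res1}\\
\omega(V')\le\si_\delta(V)+C_\delta\|V'-V\|_\cV^2 .\label{res2}
\end{gather}
\end{lem}

\begin{proof}
Since $2m>1$, there is $R=R(\delta)$ such that $\|B_V(z)\|\le1/2$ when
$\|V\|_\cV>R$ and $\re z\ge\delta\|V\|_\cV^2$. So assume $\|V\|_\cV\le R$, and let
$\re z\ge\delta/2$.

By (G2), $P_NB_V(z)$ is small for large $N$. Split $V=V_1+V_2$, where $V_1$ has
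its spectrum in $\{\rho\le N'\}$ and $V_2$ in $\{\rho>N'\}$. By \eqref{ball} and
\eqref{col}, $Q_NV_2$ is small for large $N'$. As
$\|V_1\|_{L^2}^2\le CN'R^2$, the Hilbert--Schmidt norm of $Q_NV_1$ is bounded in
terms of $N,N',R$. Truncating its singular value expansion, we find an operator
$F$ of rank at most $n_0$ such that
\[
E(z)=B_V(z)-g(z,D)F\quad\text{satisfies}\quad\|E(z)\|\le1/4 .
\]
Both $n_0$ and the bound on $\|F\|$ depend only on $\delta$. The same argument
with arbitrarily small errors proves compactness.

We have $1-B_V=(1-E)(1-H)$, where $H=(1-E)^{-1}g(z,D)F$ has rank at most $n_0$.
The function $\mathsf D(z)=\det(1-H(z))$ is holomorphic and $|\mathsf D|\le C$. By
Cramer's rule, $\|(1-B_V)^{-1}\|\le C/|\mathsf D|$. Choose $R_1\ge\delta$ with
$C_0RR_1^{-m}\le1/2$. For $\re z\ge R_1$ we have $\|(1-H)^{-1}\|\le3$, and hence
$|\mathsf D|\ge3^{-n_0}$. Now $\log(C/|\mathsf D|)$ is nonnegative and harmonic
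on $\re z>\omega(V)+\delta/2$. For $\re z\ge\omega(V)+\delta$, Harnack's
inequality bounds its value at $z$ by $1+2R_1/\delta$ times its value at $z+R_1$.
This proves \eqref{res1}.

By \eqref{res1} and a Neumann series, there is $\eta=\eta(\delta)>0$ such that
$\omega(V')\le\si_\delta(V)$ when $\|V'-V\|_\cV\le\eta$. Otherwise \eqref{res2}
follows from
$\omega(V')\le(C_0\|V'\|_\cV)^{1/m}\le C_\delta+\frac\delta2\|V'\|_\cV^2$.
\end{proof}

By \eqref{embed} and \eqref{res2}, $J$ is uniformly continuous on bounded subsets
of $\cK$. Also $J(V)\le C\|V\|_\cK^{1/m}$ with $1/m<2$, so the supremum in
\eqref{Ep} may be taken over a ball independent of $p$. Hence $\cE_p$ is finite
and continuous on $[1,\infty]$.

The dilation $V\mapsto a^\beta V(a^{\beta/\alpha}\,\cdot)$ in the space variable
multiplies $\omega$ and $J$ by $a$, and the norms by $a^m$. Therefore
\begin{equation}\label{scale}
\text{replacing $\tfrac12$ by $\tfrac c2$ in \eqref{Ep} gives the value }
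c^{-\kappa}\cE_p .
\end{equation}
A large real bump $U\in C_c^\infty$ has $\omega(U)>0$, and its dilations have
arbitrarily small norm. Taking $f$ to be such a dilation times $\1_{[0,1]}$ gives
$\cE_\infty>0$. Taking $h=0$ in \eqref{Ep} and using \eqref{scale} gives
\eqref{real}.

For an absolutely continuous $\Theta$ with $\Theta(0)=0$, let $X_\Theta$ be the
space with norm
\[
\|f\|_\Theta^2=\int_0^Te^{-2\Theta(s)}\|f(s)\|_{L^2}^2\,ds .
\]
An operator $B$ is \emph{causal} if $\1_{[0,r]}B=\1_{[0,r]}B\1_{[0,r]}$ for all
$r$. A nonincreasing weight is a mixture of the functions $\1_{[0,r]}$. Hence,
for causal $B$,
\begin{equation}\label{causal}
\|B\|_{\Theta_1}\le\|B\|_\Theta\qquad\text{if $\Theta_1-\Theta$ is nondecreasing.}
\end{equation}
In particular, a bounded holomorphic operator-valued symbol on $\re z\ge\si$
defines a causal operator. Its norm is at most the supremum of the symbol
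whenever $\Theta'\ge\si$. For example,
$\|GV\|_\Theta\le C\si^{-\beta}\|V\|_\infty$ for any bounded $V(s,x)$.

\begin{lem}\label{adia}
Let $\delta\in(0,1)$ and $\ep>0$. There are $C_\delta$ and $N=N(\delta,\ep)$, and
for each $R$ there is $T_0$, with the following property. Let
$v:[0,1]\to\cV$ be continuous, with $\|v(s)\|_\infty\le R$ and
$\|v(s)-v(r)\|_\infty\le R|s-r|$. Let $T\ge T_0$ and $\cR=(1-Gv_T)^{-1}$. Then
there is $\Theta$ with $\Theta'\ge\delta$ and
\[
\Theta(T)\le T\Big(\delta+\int_0^1\si_\delta(v(s))\,ds\Big),\qquad
\|\cR\|_\Theta\le C_\delta,\qquad\|P_N(\cR-1)\|_\Theta\le\ep .
\]
\end{lem}

\begin{proof}
Cut $[0,T]$ into $M$ equal intervals $I_j$. Let $\Theta_0$ have slope
$\min_{I_j}\si_\delta(v_T)$ on $I_j$, and put $\Theta(s)=\Theta_0(s)+\delta s$.

On $I=I_{j-1}\cup I_j$, let $V$ be the value of $v_T$ at a minimum point of
$\si_\delta(v_T)$. Then $\Theta_0'\ge\si_\delta(V)$ and
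$\|v_T-V\|_\infty\le2R/M$ on $I$. By causality, the compression of $\cR$ to $I$
is the inverse of the compression of $1-Gv_T$. If $M=M(\delta,R)$ is large,
\eqref{res1} and a Neumann series bound its $\Theta_0$-norm by $2C_\delta$. Since
$\cR-1=Gv_T\cR$, the compression of $P_N(\cR-1)$ has norm at most
\[
C_\delta\big(\|V\|_\cV\,a_N(\si_\delta(V))+N^{-\alpha/2}\big).
\]
This tends to $0$ uniformly in $V$, because the first term is at most
$\min\big(\|V\|_\cV a_N(\delta),\,C_\delta\|V\|_\cV^{1-2m}\big)$. By
\eqref{causal}, both bounds hold for $\Theta$ too. They control the diagonal and
the first subdiagonal of the lower triangular block matrices of $\cR$ and
$P_N(\cR-1)$.

Forward substitution gives $\|\cR\|_{\Theta_0}\le C(\delta,R)$, independently of
$T$. So every other block has $\Theta$-norm at most
$C(\delta,R)e^{-\delta T/M}$. These blocks are negligible for large $T$.
\end{proof}

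\section{Upper moment bounds}\label{s.upper}
\subsection{A dimension-free inequality}
For $1<p<\infty$ put $q=\min(2,\frac p{p-1})$. For a function $H$ of two
independent random elements $X$ and $Y$, set
\[
\|H\|_*=\Big(\EE_X\big(\EE_Y|H|^q\big)^{p-1}\Big)^{\frac1{(p-1)q}} .
\]
The next lemma replaces the Segal--Bargmann isometry, which is the case $p=2$.
Other $L^p$ bounds for this transform can be found in \cite{Ha}.

\begin{lem}\label{gauss}
Let $X,Y$ be independent copies of a centered Gaussian element of a separable
Banach space. Let $F$ be a continuous polynomial with values in a finite sum of
chaoses of an independent noise with law $\PP_2$. Let $U(X)=\EE_YF(X+iY)$ be its
Wick ordering. Then
\[
\|U\|_p\le\Big\|\,\big\|F\big((X+iY)/\sqrt q\big)\big\|_{L^{p\vee2}(\PP_2)}\Big\|_* .
\]
\end{lem}

\begin{proof}
By the Karhunen--Lo\`eve expansion we may assume that $X$ is a standard Gaussian
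vector in finite dimension, with density $\varphi$. Since $F(z)=\EE\,U(z+X)$,
\[
F(x+iy)e^{-|y|^2/2}=\int U(x+\zeta)\varphi(\zeta)e^{iy\cdot\zeta}\,d\zeta .
\]
Gaussians are extremal in the Hausdorff--Young inequality from $L^q$ to $L^{q'}$
\cite{Be}. We apply it to the inverse transform and compare with the case $U=1$:
\begin{equation}\label{HY}
\big\|U(x+Y/\sqrt{q'})\big\|_{L^{q'}_Y}\le\big\|F(x+iY/\sqrt q)\big\|_{L^q_Y}.
\end{equation}
If $p\ge2$, then $q'=p=(p-1)q$. Put $x=X/\sqrt q$, take $L^p$ norms in $X$ and
$\PP_2$, and use Minkowski's inequality.

If $p<2$, then $q=2$. Let $f=\|U\|_{L^2(\PP_2)}^2$, so that
$\|U\|_p^2\le\|f\|_{p/2}$. Borell's reverse hypercontractivity \cite{Bo} states
that $\|\EE_Yf(\varrho X+\sqrt{1-\varrho^2}Y)\|_b\ge\|f\|_a$ for $f\ge0$,
$b\le a<1$ and $\varrho^2\le\frac{1-a}{1-b}$. Apply it with $a=p/2$, $b=p-1$ and
$\varrho^2=1/2$, and then use \eqref{HY}.
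\end{proof}

\subsection{Splitting the noise}
Fix $p_0>1$ and a small $\delta>0$. Let $p\ge p_0$ and $T=(1+\delta)T_{p,t}$. We
first restrict $\mu$ to a ball of arbitrarily large radius $K'$. The noise is
then smooth in space. Since $\hat G_s=O(s^{\beta-1})$ is locally square
integrable in $s$, all the finite chains below have pointwise values in $L^2$. No
constant will depend on $K'$ or $p$.

We rescale $[0,t]$ to $[1,T]$. Then $u(t,x)$ is represented by a noise on $[1,T]$
with covariance form
\[
f\mapsto p^{-1}\theta_T\,\mathcal Q(\1_{[1,T]}f),\qquad
\mathcal Q(f)=T^{\ga-1}\iint|\hat f|^2\,d\nu\,d\mu ,
\]
where $\theta_T\to(1+\delta)^{1-2m}<1$. We may replace the source $1$ by a fixed
smooth function $\sb(s)$ that vanishes for $s\le0$ and equals $1$ for $s\ge1$.
This multiplies the kernel \eqref{chaos} by $\sb(s_1)$.

Let $\phi(s)$ be supported in an interval of length $S\ge1$. Pairing $\phi$ with
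a modulated bump of width $S$ gives
$|\hat\phi(\tau_0)|^2\le CS\int|\hat\phi|^2(1+|\tau|)^{\ga-1}d\tau$ for
$|\tau_0|\le1/S$. Treating $|\tau|\le1/S$ and $|\tau|>1/S$ separately, we get
\begin{equation}\label{unc}
S^{\ga-1}\int|\hat\phi|^2d\nu\le C\int|\hat\phi|^2(1+|\tau|)^{\ga-1}d\tau .
\end{equation}
Let $f$ be supported in $[0,T]$. For large $T$,
\[
\theta_T\mathcal Q(\1_{[1,T]}f)\le\mathcal Q(f)+C_\delta\mathcal Q(\1_{[0,1]}f).
\]
Fix $K\ge1$. For the last term we use \eqref{unc} with $S=1$, and the boundedness
of $\1_{[0,1]}$ on $H^{-(1-\ga)/2}(\RR)$. For the part $|\xi|>K$ of
$\mathcal Q(f)$ we use \eqref{unc} with $S=T$. For the part $|\tau|>K/T$ we use
$T|\tau|\ge K\max(1,|\tau|)$. It follows that for large $T$ the noise is dominated
on $[0,T]$ by
\begin{equation}\label{dom}
p^{-1/2}\big(T^{-1/2}Z_T+\dot W_2\big),
\end{equation}
where $Z$ and $\dot W_2$ are independent and stationary. The smooth field $Z$ has
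spectral measure $\nu\otimes\mu$ restricted to $\{|\tau|\le K,\ |\xi|\le K\}$. The
noise $\dot W_2$ has spectral measure
\[
C_1|\hat\sk(\tau)|^2d\tau\,\pi(d\xi),\qquad
\pi=\big(K^{\ga-1}+\1_{\{|\xi|>K\}}\big)\mu ,
\]
with $C_1$ independent of $\delta$ and $K$. Here $\sk=\delta_0$ under (R1) and
(R2). Under (R3) we take $\sk(s)=|s|^{-(1+\ga)/2}(1-|s|)_+$, so that
$|\hat\sk(\tau)|^2$ is comparable to $(1+|\tau|)^{\ga-1}$. By comparison, it is
enough to treat the noise \eqref{dom} with the source $\sb$.

Let $\cW f=G(\dot W_2\diamond f)$, where $\diamond$ is the Wick product.

\begin{lem}\label{rem}
Let $\Theta'\ge\si\ge\delta$. There is a Hilbert space $\fX_\Theta$ of random
fields that contains $X_\Theta$ isometrically, and whose norm dominates that of
$L^2(\PP_2;X_\Theta)$. Deterministic causal operators act on $\fX_\Theta$ with no
larger norm than on $X_\Theta$. For $0\le N\le K$,
\[
\|P_N\cW\|\le C_\delta\,a_N^*(\si/2),\qquad
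\|\cW Q_N\|\le C_\delta\big(K^{(\ga-1)/2}+a^*_{K-N}(\delta/2)\big).
\]
For fixed $T$ and $\delta$, these spaces coincide and have equivalent norms.
\end{lem}

\begin{proof}
Let $H$ be $G$ or $P_NG$, with symbol $h$. For fields $f$ with spatial frequencies
in a set $\mathsf F$, put
\[
\mathsf B(\si')=\sup_{\re z=\si',\ \eta\in\mathsf F}
\iint|h(z+i\tau,\xi+\eta)|^2\nu_*(d\tau)\pi(d\xi).
\]
It suffices to prove that
\begin{equation}\label{goal}
\|H(\dot W_2\diamond f)\|^2\le
C_\delta\sup_{\si'\ge\si/2}\si'^{\,j_*}\mathsf B(\si')\,\|f\|^2 .
\end{equation}
Indeed, the first bound follows at once. For the second, note that $|\eta|\le N$
and $|\xi|>K$ imply $|\xi+\eta|\ge K-N$.

Under (R1) and (R2), let $\fX_\Theta$ be the adapted fields in
$L^2(\PP_2;X_\Theta)$. Then \eqref{goal} follows from It\^o's isometry and
Plancherel's identity.

Under (R3), $\dot W_2$ is the time convolution of $\sk$ with a noise that is white
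in time. We identify $f$ with its chaos kernels in that noise. They form a
function $f(\br)$ of finite sets $\br$ of points $(r,\xi)$, square integrable for
the measure $d\br=\sum_n\frac1{n!}(dr\,\pi(d\xi))^{\otimes n}$. Define
\[
\cN(s;\br)=\sum_{(r,\xi)\in\br}e^{-\delta(s-r)},\qquad
\|f\|^2_{\fX_\Theta}=\int d\br\int_0^Te^{2\cN-2\Theta}\|f(s;\br)\|_{L^2}^2\,ds .
\]
Since $\cN$ decreases in $s$, the claim about causal operators follows from
\eqref{causal}. Up to a constant factor,
\[
H(\dot W_2\diamond f)(\br)=\sum_{(r,\xi)\in\br}
\phi_{r,\xi}\big(\br\setminus(r,\xi)\big),\qquad
\phi_{r,\xi}(\br)=H\big[\sk(\cdot-r)e_\xi f(\br)\big].
\]
By Cauchy--Schwarz,
$|\sum\phi_{r,\xi}|^2\le\cN\sum e^{\delta(s-r)}|\phi_{r,\xi}|^2$. Also
$\phi_{r,\xi}(s)=0$ for $s<r-1$, so the point $(r,\xi)$ contributes at most
$e^\delta$ to $\cN$. Hence the left side of \eqref{goal} is at most
\[
C\int d\br\sum_{j\in\mathbb Z}\int_j^{j+1}\!dr\int\pi(d\xi)\int_0^T
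(1+\cN)\,e^{2\cN-2\Theta+\delta(s-j)}\|\phi_{r,\xi}(s;\br)\|_{L^2}^2\,ds .
\]
In the $j$-th term we may replace $f$ by $f_j=f\1_{[j-1,j+2]}$, and then let $r$
run over $\RR$. For fixed $\br$, the map $f_j\mapsto(\phi_{r,\xi})_{r,\xi}$ is
causal. By Plancherel's identity in $r$, $s$ and $x$, its squared norm for a
weight of slope $\si'$ is at most $C\mathsf B(\si')$.

Let $n=\cN(j;\br)$. For $j-1\le s\le j+3$ we have $1+\cN\le C(1+n)$ and
$(\Theta-\cN)'\ge\si+\delta e^{-3\delta}n$. By \eqref{causal}, this range
contributes at most $C(1+n)\mathsf B(\si+\delta e^{-3\delta}n)$ times the squared
weighted norm of $f_j(\br)$. For $s>j+3$ we have
$\cN(s)\le e^{-\delta}\cN(j+2)$, so
$(1+\cN(s))e^{2\cN(s)}\le C_\delta e^{2\cN(j+2)}$. The last expression is at most
$C_\delta e^{2\cN}$ on the support of $f_j$. As $\Theta(s)-\delta s/2$ has slope
at least $\si/2$, this range contributes at most $C_\delta\mathsf B(\si/2)$ times
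the same quantity. Summing over $j$ and integrating in $\br$ gives \eqref{goal}.
\end{proof}

\subsection{Proof of the upper bound}
We fix the parameters in the order $\delta,N,K,R,L$, and then take $T$ large. Let
$\ell=d+1$.

\medskip\noindent\textbf{Step 1: Expansion in long jumps.}
Put $\sM_*=\sum_{|y|\le L}\sM_y$ and $\ep_L=\sum_{|y|>L}c_y$. By (G4) we may
assume $\ep_L\le1/2$, so that $\|\sM_*\|\le2$. For a smooth potential $V$ with
bounded derivatives, put $\cA=GV+\cW$.

Expand each factor of $\cA^n$ as $\sM_*\cA+\sum_{|y|>L}\sM_y\cA$. For a word
$\by=(y_1,\dots,y_k)$ with all $|y_i|>L$, let $\Phi_{\by,n}(V,\sb)$ be the sum of
the $\binom nk$ chains in $\cA^n\sb$ whose long jumps are $y_1,\dots,y_k$, in this
order. Put $c_\by=\prod_ic_{y_i}$. The same expansion of the chaos kernels writes
the solution at $(T,0)$ as $\sum_{\by,n}u_{\by,n}$. Here $u_{\by,n}$ is the Wick
ordering in $Z$ of $\Phi_{\by,n}((pT)^{-1/2}Z_T,\sb)(T,0)$, with $\dot W_2$
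replaced by $p^{-1/2}\dot W_2$.

The kernels of $\sM_*G$ and $\sM_yG$ have compact support in space. So for
$n'\le n$ and $n\ge2$, the value $\Phi_{\by,n'}(V,\sb)(T,0)$ involves $V$ and
$\sb$ only on a union of $k+1$ balls of radius $(L+C)n$. Let $\phi$ be a smooth
cutoff, with universally bounded derivatives, equal to $1$ near this union. We
choose it with support in a set $D_{\by,n}$ that is a union of at most
$C_Ln^{d+1}$ unit balls. We may replace $\sb$ by $\phi\sb$, and
$\|\phi\sb\|_{H^\ell([0,T]\times\RR^d)}^2\le C_LTn^{d+1}$.

\medskip\noindent\textbf{Step 2: From integral to pointwise bounds.}
Let $\Phi$ be a finite sum of chains, and let $\tau_w$ be translation by
$w\in[-1,0]^{1+d}$. Let $\Phi^{(j)}$ be the field obtained by applying
$\partial_w^j$ to $\Phi(\tau_wV,\tau_w(\phi\sb))$ at $w=0$. The derivatives fall
only on $V$ and on the source. Since $\dot W_2$ is stationary,
$\partial_w^j[\Phi(\tau_wV,\tau_w(\phi\sb))(T,0)]$ has the law of
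$\Phi^{(j)}((T,0)+w)$. The Sobolev embedding for $L^2(\PP_2)$-valued functions of
$w$ then gives
\begin{equation}\label{sob}
\|\Phi(T,0)\|_{L^2(\PP_2)}\le Ce^{\Theta(T)}\sum_{|j|\le\ell}
\|\Phi^{(j)}\|_{\fX_\Theta}.
\end{equation}

Take $\Theta(s)=\si s$ with $\si=C_\delta(1+\|V\|_{C^\ell}^{1/\beta})$. By (G1),
(G3) and Lemma \ref{rem}, the operators $\cA$ and $G\partial^jV$, $|j|\le\ell$,
have norm at most $1/16$. Since $\binom nk\le2^n$, we obtain the crude bound
\begin{equation}\label{crude}
\|\Phi_{\by,n}(V,\phi\sb)(T,0)\|_{L^2(\PP_2)}\le
Cc_\by2^{-n}\exp\Big(C_\delta T\big(1+\|V\|_{C^\ell}^{1/\beta}\big)\Big)
\|\phi\sb\|_{H^\ell}.
\end{equation}
Its constants do not depend on $K$ or $L$.

\medskip\noindent\textbf{Step 3: The sharp bound.}
Let $V=v_T+w$, where $v\in\cK$ has the same spectral support as $Z$,
$\|v\|_\cK\le R$, and $\|w\|_{C^\ell}\le\eta$. Note that
$\|v\|_{C^\ell}\le C_K\|v\|_\cK$. Take $\Theta$ and $\cR$ from Lemma \ref{adia},
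and write
\[
\cW\cR\cW=(\cW Q_N)\cR\cW+\cW(P_N\cW)+\cW\,P_N(\cR-1)\,\cW .
\]
By Lemmas \ref{adia} and \ref{rem}, we can choose $N$ and then $K$, depending only
on $\delta$, so that $\|(\cR\cW)^2\|\le1/2$ for all large $T$. Hence
$(1-Gv_T-\cW)^{-1}=(1-\cR\cW)^{-1}\cR$ has norm at most $C_\delta$. Next,
\[
\sM_*\cA=Gv_T+\cW+Gw-(1-\sM_*)\cA,
\]
and the last two terms have norm at most $C_\delta\eta+C(\delta,K,R)\ep_L$. So
for small $\eta=\eta(\delta)$ and large $L$, the operator
$\cS=(1-\sM_*\cA)^{-1}$ has norm at most $2C_\delta$ on $\fX_\Theta$.

By Step 2, the Neumann series of $\cS$ converges in an equivalent norm. Thus
\[
\sum_n\Phi_{\by,n}=\cS\,\sM_{y_k}\cA\,\cS\cdots\sM_{y_1}\cA\,\cS(\phi\sb).
\]
Under translation of $V$, the derivative of $\cS$ is
$\cS\sM_*G(\partial V)\cS$. So \eqref{sob} gives
\begin{equation}\label{fine}
\Big\|\sum_n\Phi_{\by,n}(V,\phi\sb)(T,0)\Big\|_{L^2(\PP_2)}\le
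C_2^{k+1}c_\by\,e^{\Theta(T)}\|\phi\sb\|_{H^\ell},
\end{equation}
where $C_2=C_2(\delta,K,R)\ge1$ does not depend on $L$. We enlarge $L$ so that
$C_2\ep_L\le1/2$. Then $\sum_\by C_2^kc_\by\le2$.

\medskip\noindent\textbf{Step 4: Isoperimetry.}
Let $X,Y$ be independent copies of $Z$. By Nelson's hypercontractivity, the
$L^{p\vee2}(\PP_2)$ norm with noise $p^{-1/2}\dot W_2$ is at most the
$L^2(\PP_2)$ norm with noise $\dot W_2$. So Lemma \ref{gauss} bounds the $L^p$
norm of any finite sum of the $u_{\by,n}$ by the $\|\cdot\|_*$ norm of the
$L^2(\PP_2)$ norm of the corresponding sum of the $\Phi_{\by,n}(V,\phi\sb)(T,0)$,
with
\[
V=(pqT)^{-1/2}(X+iY)_T .
\]

Fix $\by$ and $n\ge2$. By stationarity and a union bound, the $C^\ell$ norm of
$Z$ on $[0,1]\times D_{\by,n}$ is at most $C\sqrt{\log n}$ with probability at
least $1/2$. The Gaussian isoperimetric inequality \cite{Led} says that the
enlargement of such a set by the Cameron--Martin ball of radius $x$ has
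probability at least $1-e^{-x^2/2}$. So $Z=f_Z+w_Z$, where $w_Z$ satisfies the
above bound, $\|f_Z\|_\cK\le\sd(Z)$, and
$\EE\,e^{(1-\delta)\sd(Z)^2/2}\le1/\delta$. Put
\[
\Xi=\frac{\sd(X)^2}{2(p-1)q}+\frac{\sd(Y)^2}{2q},\qquad\text{so that}\qquad
\|e^{(1-\delta)\Xi}\|_*\le C(\delta,p_0).
\]
Decomposing $X$ and $Y$ in this way, we may replace $V$ by $v_T+w$, where
$\|w\|_{C^\ell}\le C\sqrt{T^{-1}\log n}$ (we have multiplied $w$ by $\phi$) and
\begin{equation}\label{vfh}
v=\sqrt{1-1/p}\,f+i\sqrt{1/p}\,h,\qquad
\|v\|_\cK^2\le\|f\|_\cK^2+\|h\|_\cK^2\le2\Xi/T .
\end{equation}
Here $f=f_X/\sqrt{(p-1)qT}$ and $h=f_Y/\sqrt{qT}$.

\medskip\noindent\textbf{Step 5: Conclusion.}
Let $n>T^2$. Since $1/\beta<2$, the exponent in \eqref{crude} is at most
$CT+\Xi/2+\log n$. Hence $\|u_{\by,n}\|_p\le Cc_\by2^{-n}n^Ce^{CT}$. The sum of
these terms over $\by$ and $n>T^2$ is bounded.

For $\sum_{n\le T^2}u_{\by,n}$ we use Step 4 with $n=\lfloor T^2\rfloor$. Then
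$\|w\|_{C^\ell}\le\min(\eta,1)$ for large $T$. Choose $R=R(\delta,K)$ so large
that the exponent in \eqref{crude} is at most $T\|v\|_\cK^2/4\le\Xi/2$ whenever
$\|v\|_\cK>R$. For such $v$ we use \eqref{crude}. If $\|v\|_\cK\le R$ we use
\eqref{fine}, and remove the terms with $n>T^2$ by \eqref{crude}. In that case
Lemma \ref{adia}, \eqref{embed}, \eqref{scale} and \eqref{vfh} give, with
$c=1-\delta-2C_\ga\delta$,
\[
\Theta(T)\le T\big(J(v)+2\delta+C_\ga\delta\|v\|_\cK^2\big)
\le T(c^{-\kappa}\cE_p+2\delta)+(1-\delta)\Xi .
\]
We take $\|\cdot\|_*$ norms and sum over $\by$. This yields
\begin{equation}\label{upper}
\|u(t,x)\|_p\le CT^C\exp\big(T(c^{-\kappa}\cE_p+2\delta)\big),\qquad
T=(1+\delta)T_{p,t}\ge T_0,
\end{equation}
uniformly in $p\ge p_0$ and in $K'$.

Let $K'\to\infty$. The case $p=2$ and monotone convergence show that the chaos
series converges in $L^2$, and Fatou's lemma preserves \eqref{upper}. By scaling
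and comparison, $\|u(t,x)\|_p$ is nondecreasing in $t$, so existence holds for
all $t$. Letting $\delta\to0$ proves the upper bound in Theorem \ref{main} for
$p\ge p_0$. \qed

\section{Lower moment bounds}\label{s.lower}
For $V\in C_c^\infty(\RR^d)$, let $G^V_t$ be the operator-valued kernel of
$(1-GV)^{-1}G$, extended by $0$ for $t<0$. A complex $V$ may have several
dominant modes, and their contributions may cancel. We first isolate one of them.

\begin{lem}\label{filter}
Suppose that $\omega(V)>0$. There are $z$ with $\re z=\omega(V)$, a step $h>0$,
finitely many numbers $q_k$, and a bounded operator $\Pi$ with $V\Pi V\ne0$, such
that $e^{-zt}\sum_kq_kG^V_{t+kh}\to\Pi$ in norm as $t\to\infty$.
\end{lem}

\begin{proof}
The Laplace transform of $G^V$ is $R_V=(1-B_V)^{-1}g$. By the analytic Fredholm
theorem it is meromorphic on $\re z>0$. By (G1) it has finitely many poles in each
half-plane $\re z\ge\delta$. Write $R_V=\sum_{n<4}B_V^ng+B_V^4R_V$. The first four
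terms are transforms of polynomially growing kernels. The last is
$O(|z|^{-5\beta/2})$, which is integrable on vertical lines. Shifting the contour
gives
\[
G^V_t=\sum_ie^{z_it}\mathsf P_i(t)+O(e^{\omega't}),\qquad t\ge1,
\]
where $\re z_i=\omega(V)>\omega'$ and the $\mathsf P_i$ are nonzero
operator-valued polynomials.

Choose $h$ so that the numbers $e^{z_ih}$ are distinct. Let $\sum_kq_k\zeta^k$
vanish at $e^{z_ih}$ to order $\deg\mathsf P_i+1$ for $i\ne1$, and at $e^{z_1h}$
to order exactly $\deg\mathsf P_1$. Then the limit holds with $z=z_1$, and $\Pi$
is a nonzero multiple of the leading Laurent coefficient of $R_V$ at $z_1$. The
identity $R_V=g+gVg+gVR_VVg$ gives $\Pi=gV\Pi Vg$ at $z_1$. Hence $V\Pi V\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first prove the lower bound along a sequence with
$T=T_{p,t}\to\infty$ and $p\to p_\infty\in(1,\infty]$.

\medskip\noindent\textbf{Step 1: Testing against Wick exponentials.}
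Rescale $[0,t]$ to $[0,T]$. The covariance is then multiplied by
$p^{-1}T^{\ga-1}$. Let $V\in\cK$ be a step function in time with values in
$C_c^\infty$. There is a complex $\varphi=\varphi_1+i\varphi_2$ with
$\EE[\dot W(s,y)W(\varphi)]=V_T(s,y)$, and $\|\varphi\|^2=pT\|V\|_\cK^2$. Its
Wick exponential $\mathcal Z$ satisfies
\[
\log\|\mathcal Z\|_{p/(p-1)}=\frac{\|\varphi_1\|^2}{2(p-1)}
+\frac{\|\varphi_2\|^2}2,\qquad
\EE[u(T,y)\mathcal Z]=u^{V_T}(T,y),
\]
where $u^{V_T}=(1-GV_T)^{-1}1$. By H\"older's inequality and stationarity in $y$,
\begin{equation}\label{holder}
\log\|u(t,x)\|_p\ge\log\sup_y|u^{V_T}(T,y)|
-\frac T2\Big(\frac p{p-1}\|\re V\|_\cK^2+p\|\im V\|_\cK^2\Big).
\end{equation}

\medskip\noindent\textbf{Step 2: Choice of the potential.}
By density and the continuity of $J$, we can choose such a $V$ that nearly attains
$\cE_{p_\infty}$. It is real if $p_\infty=\infty$. Let $V_1,\dots,V_M$ be its
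values on $M$ equal subintervals of $[0,1]$.

We may assume that all $\omega(V_j)>0$. Indeed, let $U\in C_c^\infty$ be real, of
small norm, with $z_0=\omega(U)>0$. Put $U_y=U(\cdot-y)$. Suppose that
$\omega(V_j+U_y)=0$ along a sequence $|y|\to\infty$. Then \eqref{res1} with a
small $\delta$ bounds $(1-B_{V_j+U_y}(z_0))^{-1}$ uniformly. But the translates of
an eigenfunction of $U-A$ are approximate null vectors of $1-B_{V_j+U_y}(z_0)$,
a contradiction. So we can add a translate of $U$ to each $V_j$ with
$\omega(V_j)=0$.

\medskip\noindent\textbf{Step 3: A linear combination that factorizes.}
Let $z_j,h_j,q^j_k,\Pi_j$ be given by Lemma \ref{filter} for $V_j$. In Step 4 we
shall choose lengths $L_j$ and real functions
$U_j\in C_c^\infty((0,L_j)\times\RR^d)$, independent of $T$. Put $T'=T/M-C$, with
$C$ large.

Consider the following potentials $V'$ on $[0,T]$. They vanish initially. They
then consist, for $j=1,\dots,M$ in turn, of a \emph{gap} of length $L_j$ followed
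by a \emph{block} of length $T'+k_jh_j$. The last block ends at time $T$. On the
$j$-th block $V'=V_j$. On the $j$-th gap $V'=\epsilon_jU_j$, with
$\epsilon_j\in\{0,1\}$.

The number of these potentials does not depend on $T$. Each differs from $V_T$
only on a bounded number of intervals of bounded length. We extend it by $V_T$
outside $[0,T]$. By \eqref{embed}, it converges to $V$ in $\cK$ after time is
rescaled. It is real if $V$ is real. By \eqref{holder}, it suffices to show that
one of these potentials satisfies
\begin{equation}\label{want}
\sup_y|u^{V'}(T,y)|\ge c\,e^{TJ(V)} .
\end{equation}

Expand $u^{V'}$ in powers of the $U_j$. The alternating sum over the $\epsilon_j$
keeps exactly the terms in which every $U_j$ occurs. By causality,
\begin{equation}\label{prod}
\sum_\epsilon(-1)^{M-|\epsilon|}u^{V'}(T)=\Gamma_M\cT_M\cdots\Gamma_1\cT_11 .
\end{equation}
Here $\cT_j=(1-U_jG)^{-1}U_j$ acts on the $j$-th gap, and $\Gamma_j$ propagates
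across the $j$-th block. For a block of length $\mathsf t$, the kernel of
$\Gamma_j$ from $r$ time units before the block to $s$ time units after it is
\[
G_{s+\mathsf t+r}+\int_0^{\mathsf t}G_{s+a}V_jG_{\mathsf t-a+r}\,da
+\int_0^\infty\!\!\int_0^\infty
G_{s+a}V_jG^{V_j}_{\mathsf t-a-b}V_jG_{b+r}\,da\,db .
\]
The first two terms grow polynomially in $\mathsf t$. Put
$H_j(s)=\int_0^\infty e^{-z_ja}G_{s+a}\,da$. Take $\mathsf t=T'+k_jh_j$, sum with
the weights $q^j_{k_j}$, and divide by $e^{z_jT'}$. By Lemma \ref{filter}, the
result converges in norm to $H_j(s)V_j\Pi_jV_jH_j(r)$, locally uniformly in $s$
and $r$.

We apply this to every factor of \eqref{prod}. Thus a fixed linear combination of
the $u^{V'}(T)$, divided by $\exp(T'\sum_jz_j)$, converges in $L^2(\RR^d)$ to
$\psi_M(0)$. Here $\psi_0=1$ and
\[
\psi_j(s)=H_j(s)\phi_j,\qquad
\phi_j=V_j\Pi_jV_j\int_0^{L_j}H_j(L_j-s)\,(\cT_j\psi_{j-1})(s)\,ds .
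\]
Since $H_M(0)=g(z_M,D)$ is injective, \eqref{want} follows if $\phi_M\ne0$.

\medskip\noindent\textbf{Step 4: The limit is not zero.}
We claim that for $\phi\ne0$ in $L^2$, the closed span of the functions
$H_j(s)\phi$, $s>0$, contains a nonzero real-analytic function. For large real
$z'$,
\[
\int_0^\infty e^{-z's}H_j(s)\phi\,ds=
\frac{z'^{\,\beta}-z_j^\beta}{z'-z_j}\,(z'^{\,\beta}+A)^{-1}g(z_j,D)\phi .
\]
The functions $a\mapsto(z'^{\,\beta}+a)^{-1}$ span a dense subspace of
$C_0[0,\infty)$. So the closed span contains $\theta(A)g(z_j,D)\phi$ for every
$\theta\in C_c[0,\infty)$. These functions have compact spectrum, and they are
not all zero. This proves the claim.

Suppose that $j=1$ or $\phi_{j-1}\ne0$. Take $\zeta\ne0$ in the range of the
transpose of $V_j\Pi_jV_j$. A product of nonzero real-analytic functions is
nonzero. So the claim gives $r,s>0$ with $(H_j(r)\zeta)\,\psi_{j-1}(s)\ne0$ in
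$L^1+L^2$. Put $L_j=r+s$. By continuity in time, there is a real
$U\in C_c^\infty((0,L_j)\times\RR^d)$ such that
\[
\iint U(s',y)\,(H_j(L_j-s')\zeta)(y)\,\psi_{j-1}(s',y)\,ds'dy\ne0 .
\]
For $U_j=\ep U$ we have $\cT_j\psi_{j-1}=\ep U\psi_{j-1}+O(\ep^2)$. Hence
$\phi_j\ne0$ for small $\ep>0$. By induction $\phi_M\ne0$, which proves the lower
bound.

\medskip\noindent\textbf{Step 5: Orders near one.}
With \eqref{upper} and the continuity of $\cE_p$, we have proved the theorem
uniformly in $p\ge p_0$, for every $p_0>1$. Put $l_p=\log\|u(t,x)\|_p$. For
$1\le p\le p_0<2$ and $\vartheta=2(1-1/p_0)$, H\"older's inequality gives
\[
\frac{l_{p_0}-\vartheta l_2}{1-\vartheta}\le l_1\le l_p\le l_{p_0}.
\]
Divide by $t^{1+(1-\ga)\kappa}$, let $t\to\infty$, and then let $p_0\downarrow1$.
The continuity of $\cE_p$ at $p=1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{white}]
Steps 1--4 apply with $\ga=1$ and $\cK=L^2(\RR;\cV)$. With \eqref{real} they give
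the lower bound. The upper bound is standard. By It\^o's isometry, (G3) and
scaling, $\EE|I_n(f_n)|^2\le e^{2\si t}(C\si^{1-2m})^n$ for every $\si>0$. Apply
hypercontractivity and take $\si=C'p^\kappa$ with $C'$ large.
\end{proof}

\begin{rmk}\label{sharp}
Suppose that $m\le1/2$. Take $V=\1_{[0,1]}\otimes U$ with $U\in C_c^\infty$ real
and $\omega(U)>0$. Steps 1, 3 and 4 for this potential use only (G1). Rescaling
$[0,t]$ to $[0,S]$, they show that a square integrable solution must satisfy
\[
\log\|u(t,x)\|_2\ge S\omega(U)-Ct^{\ga-2m}S^{2m}-C
\]
for all large $S$. This is impossible when $t$ is large. So (R1) is sharp. For the
SWE with $\la\ge3-\ga$, the first chaos already has infinite variance. This is the
Fourier computation in \cite[Section 3.1]{CDST}, which holds in every dimension.
\end{rmk}

\section{The Green's functions and the constants}\label{s.ex}
\subsection{Proof of Proposition \ref{green}}
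The function $E_{\beta,\beta}$ is bounded on the negative axis, which gives the
first bound in (G1). By scaling, each quantity under the supremum over $\re z$ in
(G2) and (G3) is a negative power of $\re z$ times its value at $\re z=1$, with
$N$ replaced by $N(\re z)^{-\beta/\alpha}$. The power is $-2m$ in (G2). In (G3) it
is $1-2m$ under (R1) and (R2), and $\la+\ga-3$ under (R3). So it suffices to show
that for $z=1+i\tau$ these quantities are bounded and tend to $0$ as $N\to\infty$.

\medskip\noindent\textbf{SHE, $\alpha$-SHE and SFD.}
If $\beta<2$, then $|\arg z^\beta|\le\beta\pi/2<\pi$, so
$|g|\le C(|z|^\beta+|\xi|^\alpha)^{-1}$. This gives (G1), and also
\[
\int|g(1+i\tau,\xi)|^2d\tau\le C(1+|\xi|)^{-\alpha(2-1/\beta)} .
\]
Now (G2) and (G3) follow from (R1) and \eqref{ball}.

\medskip\noindent\textbf{Wave equations.}
Let $\beta=2$ and $v=|\xi|^{\alpha/2}$. The factorization
$z^2+v^2=(z+iv)(z-iv)$ gives (G1), and
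\[
|g(1+i\tau,\xi)|^2\le C(1+v)^{-2}\big(1+\big||\tau|-v\big|\big)^{-2}.
\]
Under (R2), this and \eqref{ball} give (G2) and (G3). Under (R3) we also need
\begin{equation}\label{shell}
\sup_\eta\mu\{\xi:\ j\le|\xi+\eta|<j+1\}\le C(1+j)^{\la-1}\log(2+j).
\end{equation}
Under (H1) and (H3) this holds because $1<\la\le d$, so that the integral of
$|\xi|^{\la-d}$ over any sphere of radius $r$ is at most $Cr^{\la-1}$. Under (H2),
we have for $|s|\ge1$, uniformly in $\eta_i$,
\[
\Big|\int_\RR e^{(is-1)(\xi_i+\eta_i)^2}|\xi_i|^{\la_i-1}d\xi_i\Big|
\le C|s|^{-\la_i/2}.
\]
To see this, bound the part $|\xi_i|\le|s|^{-1/2}$ trivially and apply van der
Corput's lemma to the rest. So the image of $e^{-|\xi+\eta|^2}\mu(d\xi)$ under
$\xi\mapsto|\xi+\eta|^2$ has Fourier transform $O((1+|s|)^{-1})$, because
$\la\ge2$. By Esseen's concentration inequality, it gives mass at most
$Ch\log(2/h)$ to any interval of length $h\le1$. Scaling now gives \eqref{shell}.

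Put $w_j=(1+j)^{\la-3}\log(2+j)$. By \eqref{shell}, the integrals in (G2) and (G3)
are at most constant multiples of
\[
\sum_{j\ge N-1}w_j\big(1+\big|j-|\tau|\big|\big)^{-2}\qquad\text{and}\qquad
\sum_{j\ge N-1}w_j\big(1+\big|j-|\tau|\big|\big)^{\ga-1}.
\]
Since $(3-\la)+(1-\ga)>1$, H\"older's inequality shows that both sums are bounded
and tend to $0$ as $N\to\infty$, uniformly in $\tau$.

\medskip\noindent\textbf{Property (G4).}
Up to a constant, $\sM_y(z,\xi)$ is the Fourier transform at $y$ of
\[
\psi(\zeta)=\hat\chi(\zeta)\,\frac{g(z,\xi-\zeta)}{g(z,\xi)}
=\hat\chi(\zeta)\Big(1+g(z,\xi-\zeta)\big(|\xi|^\alpha-|\xi-\zeta|^\alpha\big)\Big).
\]
Let $\re z\ge\delta$ and $a=\min(\alpha,1/2)$. Since $\alpha-1\le\alpha/2$, (G1)
bounds the ratio by $C_\delta(1+|\zeta|)^2$. It also gives
$|\partial^k_\xi g|\le C_\delta|g|(1+|\xi|^{a-|k|})$ for $|k|\le d+1$. Hence
\[
|\partial^k\psi(\zeta)|\le C_\delta(1+|\zeta|)^{-d-1}\big(1+|\xi-\zeta|^{a-|k|}\big).
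\]
So the derivatives of $\psi$ of order $d$ are integrable, with $L^1$ modulus of
continuity $O(h^a)$, uniformly in $z$ and $\xi$. It follows that
$c_y\le C_\delta(1+|y|)^{-d-a}$. \qed

\subsection{Proof of Theorem \ref{const}}
Finiteness, continuity, $\cE_\infty>0$ and \eqref{real} were proved in Section
\ref{s.det}.

\medskip\noindent\textbf{Step 1: The case $\beta\le1$.}
Let $z^\beta$ be an eigenvalue of $V-A$, with $\re z>0$. Testing with the
eigenfunction gives $\re(z^\beta)\le e(\re V)$. Since $\log\cos$ is concave,
$(\re z)^\beta\le\re(z^\beta)$. Hence $\omega(V)\le\omega(\re V)$, and we may take
$h=0$ in \eqref{Ep}. This proves (i).

\medskip\noindent\textbf{Step 2: Imaginary potentials when $\beta>1$.}
Take a real $U\in C_c^\infty$ with $\omega(U)>0$. The function
$\zeta\mapsto\omega(\zeta U)$ is continuous and nonnegative on $\mathbb C$. By
(G1) it is $O(|\zeta|^{1/\beta})$. It is also subharmonic. At its zeros the
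sub-mean inequality is trivial. Near any other point it is the largest real part
of the roots of a monic polynomial with holomorphic coefficients, by the analytic
Fredholm and Weierstrass preparation theorems. This is the logarithm of the
spectral radius of the exponential of the companion matrix, which is subharmonic
\cite{Ve}.

Suppose that this function vanishes on the imaginary axis. As $1/\beta<1$, the
Phragm\'en--Lindel\"of principle in the right half-plane gives $\omega(U)=0$, a
contradiction. So $\omega(iaU)>0$ for some real $a$. Taking for $h$ a small
dilation of $\1_{[0,1]}\otimes aU$ gives $\cE_1>0$.

By dilation, for $1<p<\infty$,
\[
(1-1/p)^{-\kappa}\cE_p=\sup_{V\in\cK}\Big\{J(V)-\frac12\|\re V\|_\cK^2
-\frac{p-1}2\|\im V\|_\cK^2\Big\}.
\]
This function of $p$ is continuous, nonincreasing and at least $\cE_\infty$. It
tends to infinity as $p\downarrow1$, because $\cE_1>0$. This proves the existence
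of $p_c$.

\medskip\noindent\textbf{Step 3: Nonnegative Green's functions.}
Let $G_t\ge0$ and $p\ge2$. The covariance is the convolution square of a
nonnegative even kernel $\mathsf r$, a product of Riesz kernels and possibly
$\delta_0$. The map $f_0\mapsto\mathsf r*f_0$ is an isometry from
$L^2(\RR^{1+d})$ onto $\cK$. So in \eqref{Ep} we may take $f=\mathsf r*f_0$ and
$h=\mathsf r*h_0$, with $f_0,h_0$ continuous and compactly supported. The
potential $V$ in \eqref{Ep} then satisfies
\[
|V|\le V':=\sqrt{1-1/p}\ \mathsf r*|f_0+ih_0|,\qquad
\big\|\mathsf r*|f_0+ih_0|\big\|_\cK^2=\|f\|_\cK^2+\|h\|_\cK^2 .
\]
Suppose that $\phi=B_{V(s)}(z)\phi$ with $\phi\ne0$, and let $\si=\re z$. Since
$G\ge0$, we have $|\phi|\le\psi:=g(\si,D)(V'(s)|\phi|)$. Therefore
$(\si^\beta+A)\psi\le V'(s)\psi$, and testing with $\psi$ gives
$e(V'(s))\ge\si^\beta$. Thus $J(V)\le J(V')$, and again we may take $h=0$. Hence
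$p_c\le2$. \qed

\end{document}
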